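\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\tL}{\widetilde{L}}
\newcommand{\tC}{\widetilde{\mathcal{C}}}
\newcommand{\step}[1]{\smallskip\noindent\textit{\underline{#1}}}

\title{A Short Proof of Global Well-posedness in Critical Besov Spaces
for Two-fluid Euler-Maxwell Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Xu, Xiong and Kawashima proved that the damped two-fluid Euler-Maxwell
equations on $\R^N$ or $\T^N$, $N=2,3$, are globally well posed for small
data in $B^{1+N/2}_{2,1}$. We give a short proof of their theorem,
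including all of its dissipation estimates. The proof stays in the physical
variables and rests on two identities, each valid on every inhomogeneous
dyadic block. The first is a density-weighted energy identity. The second
uses Gauss's law to obtain the dissipation of the densities and of both
fields at once, with no small parameter to adjust. Apart from Bernstein's
inequalities, we quote only the classical local theory in $H^3$.
\end{abstract}

\noindent\textbf{Keywords.} two-fluid Euler-Maxwell equations, classical
solutions, critical regularity, Chemin-Lerner spaces

\medskip
\noindent\textbf{AMS subject classification:} 35L45, 35Q60, 76N15

\section{Introduction}

A plasma of electrons and ions can be described as two compressible fluids
which lose momentum through collisions and interact through the
electromagnetic field they generate. We normalize the relaxation times, the
Debye length and the speed of light to one, as in \cite{XXK}. The equations
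are then
\begin{equation}\label{EM}
\left\{
\begin{aligned}
&\partial_t n_\pm+\nabla\cdot(n_\pm u_\pm)=0,\\
&\partial_t(n_\pm u_\pm)+\nabla\cdot(n_\pm u_\pm\otimes u_\pm)
 +\nabla p_\pm(n_\pm)\\
&\hspace{40mm}=\mp n_\pm(E+u_\pm\times B)-n_\pm u_\pm,\\
&\partial_tE-\nabla\times B=n_+u_+-n_-u_-,\\
&\partial_tB+\nabla\times E=0,\\
&\nabla\cdot E=n_--n_+,\qquad \nabla\cdot B=0,
\end{aligned}
\right.
\end{equation}
where $t\ge0$ and $x\in\Omega=\R^N$ or $\T^N$, $N=2,3$. The sign $+$ refers
to electrons and the sign $-$ to ions. Their densities are $n_\pm>0$, their
velocities are $u_\pm$, and their pressures are $p_\pm(n)=A_\pm n^\gamma$
with $A_\pm>0$ and $\gamma\ge1$. The velocities, the electric field $E$ and
the magnetic field $B$ take values in $\R^3$; when $N=2$ we put
$\partial_3=0$. We prescribe
\begin{equation}\label{data}
(n_\pm,u_\pm,E,B)|_{t=0}=(n_{\pm0},u_{\pm0},E_0,B_0),
\end{equation}
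subject to
\begin{equation}\label{comp}
\nabla\cdot E_0=n_{-0}-n_{+0},\qquad \nabla\cdot B_0=0.
\end{equation}

For the one-fluid model, small global solutions in Sobolev spaces and their
decay were studied by Duan \cite{D}, Peng, Wang and Gu \cite{PWG}, and Ueda,
Wang and Kawashima \cite{UK,UWK}. The two-fluid model was treated in Sobolev
spaces by Duan, Liu and Zhu \cite{DLZ} and by Peng \cite{P}. At critical
regularity, Xu \cite{X} solved the one-fluid problem. More recently
Crin-Barat, Peng, Shou and Xu \cite{CPSX} enlarged the class of data for
that problem, uniformly in the relaxation time, by using three frequency
regimes.

The critical theorem for two fluids is due to Xu, Xiong and Kawashima
\cite[Theorem 1.2]{XXK}. Its particular difficulty is that on $\R^N$ only
$\nabla n_\pm$ and $n_+-n_-$ are dissipated, and $n_\pm-1$ is not. The proof
in \cite{XXK} passes to sound-speed variables and joins an estimate in
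homogeneous Besov spaces to a separate $L^2$ estimate. It then recovers the
dissipation of the densities, of $E$ and of $B$ in three further lemmas. It
also uses an estimate for differences of composite functions and the
critical local theory of \cite{XK}.

The purpose of this paper is to prove the same theorem from two identities.
In the first, we weight the localized fluid energy by the density. The
quadratic part of the current then leaves only a commutator, which involves
$\nabla n_\pm$ and not $n_\pm-1$. Inhomogeneous blocks therefore suffice. In
the second, we test each momentum equation against the sum of its linearized
pressure and electric forces. By Gauss's law these two forces cannot cancel
for both species, and the resulting control of $E$ is strong enough to
include Maxwell's equations in the same identity.

Throughout, $s=1+N/2$ is the critical index. The Chemin-Lerner spaces
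$\tL^\theta_T(B^m_{2,1})$ are recalled in Definition \ref{def}, and we omit
$T$ when the time interval is $[0,\infty)$. We set
\begin{align*}
\tC(B^m_{2,1})&=\tL^\infty(B^m_{2,1})\cap\mathcal C([0,\infty);B^m_{2,1}),\\
\tC^1(B^m_{2,1})&=\{f\in\mathcal C^1([0,\infty);B^m_{2,1}):
 \partial_tf\in\tL^\infty(B^m_{2,1})\}.
\end{align*}

\begin{thm}\label{main}
Let $\bar B\in\R^3$. There are $\delta_0,C_0>0$, depending only on
$\Omega,\gamma,A_\pm$ and $\bar B$, with the following property. If the data
satisfy \eqref{comp} and
\[
W_0:=(n_{\pm0}-1,u_{\pm0},E_0,B_0-\bar B)\in B^s_{2,1}(\Omega),\qquad
\|W_0\|_{B^s_{2,1}}\le\delta_0,
\]
then \eqref{EM}--\eqref{data} has a unique solution in
$\mathcal C^1([0,\infty)\times\Omega)$ with $n_\pm>0$ and
\[
W:=(n_\pm-1,u_\pm,E,B-\bar B)\in\tC(B^s_{2,1})\cap\tC^1(B^{s-1}_{2,1}).
\]
It obeys the following estimates.
\begin{itemize}
\item[(i)] On both $\R^N$ and $\T^N$,
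\begin{multline}\label{est}
\|W\|_{\tL^\infty(B^s_{2,1})}+\|(n_+-n_-,u_\pm)\|_{\tL^2(B^s_{2,1})}
+\|(\nabla n_\pm,E)\|_{\tL^2(B^{s-1}_{2,1})}\\
+\|\nabla B\|_{\tL^2(B^{s-2}_{2,1})}\le C_0\|W_0\|_{B^s_{2,1}}.
\end{multline}
\item[(ii)] If $\Omega=\T^N$ and $n_{\pm0}$ have mean value $1$, then also
\begin{equation}\label{estper}
\|n_\pm-1\|_{\tL^2(B^s_{2,1})}\le C_0\|W_0\|_{B^s_{2,1}}.
\end{equation}
\end{itemize}
\end{thm}

\begin{rem}
The proof is the same for $\gamma=1$ and $\gamma>1$, and it does not need
$A_+=A_-$. When $N=2$ it covers the planar model, in which $u_\pm,E$ are
horizontal and $B,\bar B$ are vertical. Indeed, such data keep their form,
by uniqueness and the symmetry of \eqref{EM} under reflection in the plane.
The large-data local result \cite[Theorem 1.1]{XXK} is neither used nor
reproved here.
\end{rem}

\begin{rem}
The ingredients have precedents. The density-weighted symmetrizer is
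classical; see \cite{PWG,P} for its use on Euler-Maxwell equations in
Sobolev spaces. The cross terms that make up \eqref{K} below appear in
\cite{D,UK,UWK,DLZ} and in \cite{XXK}. Treating the pressure and electric
forces as one quantity is familiar from the one-fluid theory
\cite{UK,CPSX}. Our contribution is to arrange these ideas so that the
critical estimate closes after two computations, in one scale of spaces.
\end{rem}

Section \ref{sec2} fixes the function spaces and states the nonlinear
estimates. Section \ref{sec3} reformulates the system and recalls the
classical local theory. Theorem \ref{main} is proved in Section \ref{sec4}.
The Appendix contains the short proofs of the estimates of Section
\ref{sec2}.

\section{Littlewood-Paley blocks and function spaces}\label{sec2}

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner
product of $L^2(\Omega)$. A list of functions is normed as one vector-valued
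function. Constants implied by $\lesssim$ never depend on time or on a
dyadic index.

Fix a smooth radial function $\chi$ with $0\le\chi\le1$, equal to $1$ for
$|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Define
\[
S_q=\chi(2^{-q}D),\qquad \Delta_{-1}=S_{-1},\qquad
\Delta_q=S_q-S_{q-1}\quad(q\ge0),
\]
and write $f_q=\Delta_qf$ and $\lambda_q=2^{q+1}$. Thus $\lambda_q\ge1$ for
all $q\ge-1$. The spectrum of $f_q$ lies in $\{|\xi|\le\lambda_q\}$, and for
$q\ge0$ also in $\{|\xi|\ge\lambda_q/4\}$. This gives Bernstein's
inequalities (see \cite{BCD}):
\begin{equation}\label{bern}
\begin{gathered}
\|\nabla f_q\|\le\lambda_q\|f_q\|,\qquad
\|f_q\|_{L^\infty}\lesssim2^{qN/2}\|f_q\|\qquad(q\ge-1),\\
\lambda_q\|f_q\|\le4\|\nabla f_q\|\qquad(q\ge0).
\end{gathered}
\end{equation}

\begin{defn}\label{def}
For $m\in\R$ and $1\le\theta\le\infty$, the Besov space $B^m_{2,1}$ and the
Chemin-Lerner space $\tL^\theta_T(B^m_{2,1})$ are defined by the norms
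\[
\|f\|_{B^m_{2,1}}=\sum_{q\ge-1}2^{qm}\|f_q\|,\qquad
\|f\|_{\theta,m}=\sum_{q\ge-1}2^{qm}\|f_q\|_{L^\theta_T(L^2)}.
\]
\end{defn}

Other dyadic partitions give equivalent norms. By \eqref{bern},
\begin{equation}\label{emb}
\|f\|_{L^\theta_T(L^\infty)}\lesssim\|f\|_{\theta,s-1},\qquad
\|(f,\nabla f)\|_{\theta,m-1}\lesssim\|f\|_{\theta,m}.
\end{equation}
If $\|f\|_{\infty,m}<\infty$, then $\sum f_q$ converges in $B^m_{2,1}$
uniformly in time. Hence
\begin{equation}\label{cont}
\tL^\infty(B^m_{2,1})\cap\mathcal C([0,\infty);L^2)\subset\tC(B^m_{2,1}).
\end{equation}

We need the following standard estimates, where
$[f,\Delta_q]g=f\Delta_qg-\Delta_q(fg)$. They are proved in the Appendix.

\begin{prop}\label{bil}
If $m\ge s-1$ and $1\le\theta\le\infty$, then
\begin{equation}\label{prod}
\|fg\|_{\theta,m}\lesssim\|f\|_{\infty,m}\|g\|_{\theta,m}.
\end{equation}
If $f$ is a constant plus an element of $\tL^\infty_T(B^{s-1}_{2,1})$, then
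\begin{equation}\label{comm}
\sum_{q\ge-1}2^{qs}\|[f,\Delta_q]g\|_{L^1_T(L^2)}
\lesssim\|\nabla f\|_{2,s-1}\|g\|_{2,s-1}.
\end{equation}
\end{prop}

\begin{prop}\label{pow}
There is $\delta_*\in(0,1]$, independent of $T$, such that
$\|\sigma\|_{\infty,s}\le\delta_*$ implies $|\sigma|\le1/2$ and, for every
$\alpha\in\R$,
\[
\|(1+\sigma)^\alpha-1\|_{\infty,s}\le C_\alpha\|\sigma\|_{\infty,s}.
\]
\end{prop}

\section{Local existence and continuation}\label{sec3}

Set
\[
\sigma_\pm=n_\pm-1,\qquad b=B-\bar B,\qquad \kappa_\pm=\gamma A_\pm,\qquad
a_\pm=\kappa_\pm n_\pm^{\gamma-2},
\]
so that $W=(\sigma_\pm,u_\pm,E,b)$. From now on we usually omit the
subscript of the species. A formula then holds for each species, with the
corresponding choice of signs, and $\sum_\pm$ is the sum over both. For
$\mathcal C^1$ solutions with $n>0$, the evolution equations in \eqref{EM}
are equivalent to
\begin{equation}\label{sys}
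\left\{
\begin{aligned}
&(\partial_t+u\cdot\nabla)\sigma+n\nabla\cdot u=0,\\
&(\partial_t+u\cdot\nabla)u+a\nabla\sigma+u\pm(E+u\times B)=0,\\
&\partial_tE-\nabla\times b=\textstyle\sum_\pm\pm\,nu,\\
&\partial_tb+\nabla\times E=0.
\end{aligned}
\right.
\end{equation}
The constraints are linear in $W$:
\begin{equation}\label{gauss}
\nabla\cdot E=\sigma_--\sigma_+,\qquad\nabla\cdot b=0.
\end{equation}
They persist in time, since \eqref{sys} gives
$\partial_t(\nabla\cdot E+\sigma_+-\sigma_-)=0$ and
$\partial_t\nabla\cdot b=0$.

System \eqref{sys} has the form
$\partial_tW+\sum_jM_j(W)\partial_jW=L(W)$, with $L(0)=0$ and coefficients
that are smooth on $\{n_\pm>0\}$. Let $M_0(W)$ be the positive diagonal
matrix with entry $a_\pm$ on $\sigma_\pm$, entry $n_\pm$ on $u_\pm$, and
entry $1$ on $E$ and $b$. Then every $M_0M_j$ is symmetric. Since
$3>1+N/2$, the classical theory of symmetrizable hyperbolic systems applies
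in $H^3$; see \cite{K}, \cite[Chapter 2]{M}, \cite[Chapter 10]{BS} and, for
the torus, \cite[Chapter 16]{T}. It gives the following.

\begin{prop}\label{loc}
Let $W_0\in H^3(\Omega)$ and $\inf n_{\pm0}>0$. Then \eqref{sys} has a
maximal solution
$W\in\mathcal C([0,T^*);H^3)\cap\mathcal C^1([0,T^*);H^2)$ with $n_\pm>0$
and $W(0)=W_0$. If $W$, $\nabla W$ and $1/n_\pm$ are bounded on
$[0,T^*)\times\Omega$, then $T^*=\infty$.
\end{prop}

We also use the usual $L^2$ stability estimate.

\begin{lem}\label{stab}
Let $W,W'\in\mathcal C([0,T];B^s_{2,1})\cap\mathcal C^1([0,T];L^2)$ solve
\eqref{sys} with positive densities. Suppose that both solutions, their
gradients and the reciprocals of their densities are bounded by $K$. Then,
with $C$ depending on $K$,
\[
\|W(t)-W'(t)\|\le Ce^{Ct}\|W(0)-W'(0)\|\qquad(0\le t\le T).
\]
\end{lem}

\begin{proof}
The difference $V=W-W'$ satisfies
$|\partial_tV+\sum_jM_j(W)\partial_jV|\le C|V|$ pointwise. By the equation,
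$\partial_tW$ is bounded. So are, therefore, all first derivatives of
$M_0(W)$ and $M_j(W)$. Testing against $M_0(W)V$ gives
$\frac{d}{dt}\langle M_0(W)V,V\rangle\le C\|V\|^2$, and Gronwall's lemma
applies.
\end{proof}

\section{Global well-posedness}\label{sec4}

Let $W$ be a solution given by Proposition \ref{loc} which satisfies
\eqref{gauss}. On an interval $[0,T]$ with $T<T^*$, define
\[
X=\|W\|_{\infty,s},\qquad Y=\|u_\pm\|_{2,s},\qquad
Z=\|(\nabla\sigma_\pm,E)\|_{2,s-1}+\|\nabla b\|_{2,s-2},
\]
and $\cN=\cN(T)=X+Y+Z$. The a priori estimate is as follows.

\begin{prop}\label{apriori}
There are $\delta_1\in(0,\delta_*]$ and $C_1\ge1$, independent of $W$ and
$T$, such that $\cN\le\delta_1$ implies $\cN\le C_1\|W_0\|_{B^s_{2,1}}$.
\end{prop}

It follows from two lemmas, in both of which we assume $\cN\le\delta_*$.
By Proposition \ref{pow}, $n$ and $a$ then lie between two positive
constants. Since $\nabla a=(\gamma-2)\kappa n^{\gamma-3}\nabla\sigma$, the
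same proposition, \eqref{emb} and \eqref{prod} give
\begin{equation}\label{coef}
\|a-\kappa\|_{\infty,s-1}+\|(u,\nabla u,\nabla\sigma,\nabla a)\|_{2,s-1}
\lesssim\cN.
\end{equation}
In particular $u,\nabla u,\nabla\sigma$ and $\nabla a$ have norm
$\lesssim\cN$ in $L^2_T(L^\infty)$.

\begin{lem}\label{energy}
If $\cN\le\delta_*$, then $X+Y\lesssim\|W_0\|_{B^s_{2,1}}+\cN^2$.
\end{lem}

\begin{proof}
\step{Step 1. The identity.}
Apply $\Delta_q$ to \eqref{sys}, keeping the coefficient $n$ outside the
block in the current as well as in the continuity equation:
\[
\left\{
\begin{aligned}
&(\partial_t+u\cdot\nabla)\sigma_q+n\nabla\cdot u_q=R^1_q,\\
&(\partial_t+u\cdot\nabla)u_q+a\nabla\sigma_q+u_q\pm(E_q+u_q\times\bar B)
 =R^2_q\mp(u\times b)_q,\\
&\partial_tE_q-\nabla\times b_q=\textstyle\sum_\pm\pm(nu_q-R^3_q),\\
&\partial_tb_q+\nabla\times E_q=0.
\end{aligned}
\right.
\]
Here
\begin{gather*}
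R^1_q=[u,\Delta_q]\cdot\nabla\sigma+[n,\Delta_q]\nabla\cdot u,\\
R^2_q=[u,\Delta_q]\cdot\nabla u+[a,\Delta_q]\nabla\sigma,\qquad
R^3_q=[n,\Delta_q]u.
\end{gather*}
Test the four equations against $a\sigma_q$, $nu_q$, $E_q$ and $b_q$, and
add. The terms $\pm nu_q\cdot E_q$ cancel exactly. The curl terms and the
term containing $\bar B$ contribute nothing, and the pressure terms combine
into $an\nabla\cdot(\sigma_qu_q)$. For the transport terms we use
\[
\partial_tn+\nabla\cdot(nu)=0,\qquad
\partial_ta+\nabla\cdot(au)=(3-\gamma)a\nabla\cdot u.
\]
The result is
\begin{multline}\label{id1}
\frac12\frac{d}{dt}\langle M_0(W)W_q,W_q\rangle
+\sum_\pm\langle nu_q,u_q\rangle\\
=\sum_\pm\Big(I_q+\langle a\sigma_q,R^1_q\rangle
+\langle nu_q,R^2_q\mp(u\times b)_q\rangle\mp\langle E_q,R^3_q\rangle\Big),
\end{multline}
where
\[
I_q=\int_\Omega\sigma_qu_q\cdot\nabla(an)\,dx
+\frac{3-\gamma}{2}\int_\Omega a\sigma_q^2\,\nabla\cdot u\,dx.
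\]

\step{Step 2. The estimate.}
Put
\begin{gather*}
x_q=\|W_q\|_{L^\infty_T(L^2)},\qquad
y_q=\|\Delta_qu_\pm\|_{L^2_T(L^2)},\qquad
z_q=\lambda_q^{-1}\|\Delta_q\nabla\sigma_\pm\|_{L^2_T(L^2)},\\
r_q=\sum_\pm\Big(\|(R^1_q,R^2_q,R^3_q)\|_{L^1_T(L^2)}
+\|(u\times b)_q\|_{L^2_T(L^2)}\Big).
\end{gather*}
Each of the five commutators is covered by \eqref{comm} and \eqref{coef},
and $\|u\times b\|_{2,s}\lesssim XY$ by \eqref{prod}. Thus
\begin{equation}\label{sums}
\sum_q2^{qs}(x_q+y_q+z_q)\lesssim\cN,\qquad
\sum_q2^{qs}r_q\lesssim\cN^2.
\end{equation}

The first term of $I_q$ has norm $\lesssim\cN x_qy_q$ in $L^1(0,T)$. If
$q\ge0$, the second has norm $\lesssim\cN x_qz_q$, because
$\|\sigma_q\|_{L^2_T(L^2)}\le4z_q$ by \eqref{bern}. If $q=-1$, we write
\[
\int_\Omega a\sigma_q^2\,\nabla\cdot u\,dx
=-\int_\Omega u\cdot\big(2a\sigma_q\nabla\sigma_q+\sigma_q^2\nabla a\big)\,dx,
\]
which has norm $\lesssim\cN x_qz_q+\cN^2x_q^2$. Since $\cN\le1$, integration
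of \eqref{id1} gives, for every $q\ge-1$,
\[
x_q^2+y_q^2\lesssim\|W_q(0)\|^2+(x_q+y_q)\big(r_q+\cN(x_q+y_q+z_q)\big).
\]
Hence $x_q+y_q\lesssim\|W_q(0)\|+r_q+\cN(x_q+y_q+z_q)$. Multiply by
$2^{qs}$, sum over $q$ and use \eqref{sums}.
\end{proof}

\begin{lem}\label{diss}
If $\cN\le\delta_*$, then $Z\lesssim X+Y+\cN^2$.
\end{lem}

\begin{proof}
Introduce the fluxes, the current and the linearized forces
\[
j_\pm=n_\pm u_\pm,\qquad J=j_+-j_-,\qquad
G_\pm=\kappa_\pm\nabla\sigma_\pm\pm E.
\]
Then \eqref{sys} reads
\begin{equation}\label{lin}
\begin{aligned}
\partial_t\sigma&=-\nabla\cdot j,&\qquad \partial_tu&=-G+F,\\
\partial_tE&=\nabla\times b+J,& \partial_tb&=-\nabla\times E,
\end{aligned}
\end{equation}
with $F=-u\mp u\times(\bar B+b)-u\cdot\nabla u-(a-\kappa)\nabla\sigma$.
By \eqref{prod} and \eqref{coef},
\begin{equation}\label{src}
\|F\|_{2,s-1}+\|(u,j)\|_{2,s}\lesssim Y+\cN^2.
\end{equation}

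\step{Step 1. The identity.}
Equations \eqref{lin} and \eqref{gauss} are linear with constant
coefficients, so they hold for each block. Fix $q\ge-1$ and write
$\lambda=\lambda_q$ and $\beta=\frac12(\kappa_+^{-1}+\kappa_-^{-1})$. Define
\begin{equation}\label{K}
\mathcal K_q=\sum_\pm\kappa^{-1}\langle u_q,G_q\rangle
-\beta\lambda^{-2}\langle E_q,\nabla\times b_q\rangle.
\end{equation}
Differentiation using \eqref{lin} yields
\begin{multline}\label{id2}
\frac{d}{dt}\mathcal K_q+\sum_\pm\kappa^{-1}\|G_q\|^2
+\beta\lambda^{-2}\big(\|\nabla\times b_q\|^2-\|\nabla\times E_q\|^2\big)\\
=\sum_\pm\kappa^{-1}\big(\langle F_q,G_q\rangle
+\langle u_q,\partial_tG_q\rangle\big)
-\beta\lambda^{-2}\langle J_q,\nabla\times b_q\rangle,
\end{multline}
where $\partial_tG_q=-\kappa\nabla(\nabla\cdot j_q)\pm(\nabla\times b_q+J_q)$.

\step{Step 2. The estimate.}
When the squares $\|G_q\|^2$ are expanded, the mixed terms add up to
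$2\langle\nabla(\sigma_+-\sigma_-)_q,E_q\rangle$. By Gauss's law
\eqref{gauss}, this equals $2\|(\sigma_+-\sigma_-)_q\|^2$, which is
nonnegative. Therefore
\[
\sum_\pm\kappa^{-1}\|G_q\|^2\ge
\sum_\pm\kappa\|\nabla\sigma_q\|^2+2\beta\|E_q\|^2.
\]
The negative term on the left of \eqref{id2} uses at most half of the last
term, since $\|\nabla\times E_q\|\le\lambda\|E_q\|$. Also
$\|\nabla\times b_q\|=\|\nabla b_q\|$, because $\nabla\cdot b=0$. So the left
side of \eqref{id2} is at least $\frac{d}{dt}\mathcal K_q+c\zeta_q^2$, where
$c=\min(\kappa_+,\kappa_-,\beta)$ and
\[
\zeta_q^2=\sum_\pm\|\nabla\sigma_q\|^2+\|E_q\|^2
+\lambda^{-2}\|\nabla b_q\|^2.
\]

Let $\rho_q=\sum_\pm(\|F_q\|+\lambda\|u_q\|+\lambda\|j_q\|)$. We have
\[
\|G_q\|\lesssim\zeta_q,\qquad
\|\nabla\times b_q\|\le\lambda\zeta_q,\qquad
\|\partial_tG_q\|\lesssim\lambda(\rho_q+\zeta_q).
\]
Hence the right side of \eqref{id2} is $\lesssim\rho_q(\rho_q+\zeta_q)$, and
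Young's inequality gives
\[
\frac{d}{dt}\mathcal K_q+\frac c2\,\zeta_q^2\lesssim\rho_q^2.
\]
Finally, $|\mathcal K_q|\lesssim\lambda^2\|W_q\|^2$, so integration in time
yields
\[
\|\zeta_q\|_{L^2(0,T)}\lesssim
\lambda_q\|W_q\|_{L^\infty_T(L^2)}+\|\rho_q\|_{L^2(0,T)}.
\]
Multiply by $2^{q(s-1)}$, sum over $q$ and use \eqref{src}.
\end{proof}

\step{Proof of Proposition \ref{apriori}.}
If $\cN\le\delta_*$, the two lemmas give
$\cN\le C(\|W_0\|_{B^s_{2,1}}+\cN^2)$ for some $C\ge1$. Take $C_1=2C$ and
$\delta_1=\min(\delta_*,1/C_1)$.\qed

\medskip
\step{Proof of Theorem \ref{main}.}
Set $\delta_0=\delta_1/(2C_1)$.

\step{Step 1. Data in $H^3$.}
Suppose in addition that $W_0\in H^3$. Since $n_{\pm0}\ge1/2$, Proposition
\ref{loc} applies. The function $\cN(T)$ is continuous on $[0,T^*)$: each
term of its defining series is continuous, and the $q$-th term is
$O(2^{q(s-3)})$ locally uniformly in $T$, with $s<3$. Moreover
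$\cN(0)=\|W_0\|_{B^s_{2,1}}\le\delta_1/2$, and by Proposition \ref{apriori}
$\cN$ takes no value in $(\delta_1/2,\delta_1]$. It follows that
$\cN\le\delta_1/2$ throughout, and so
\begin{equation}\label{glob}
\cN(T)\le C_1\|W_0\|_{B^s_{2,1}}\qquad\text{for all }T<T^*.
\end{equation}
Thus $W$ and $\nabla W$ are bounded and $n_\pm\ge1/2$, which gives
$T^*=\infty$.

\step{Step 2. General data.}
The functions $S_kW_0$, $k\ge0$, belong to $H^3$, satisfy the linear
constraints \eqref{gauss}, and obey
$\|S_kW_0\|_{B^s_{2,1}}\le\|W_0\|_{B^s_{2,1}}$. Let $W^k$ be the
corresponding global solutions from Step 1. By \eqref{glob} and Lemma
\ref{stab}, they converge to some $W$ in $\mathcal C([0,T];L^2)$ for every
$T$. Each block converges, so Fatou's lemma for series gives \eqref{glob}
for $W$. By monotone convergence the bound also holds for $T=\infty$.

The uniform bound in $B^s_{2,1}$ improves the convergence to
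$\mathcal C([0,T];B^{s-1}_{2,1})$. Since
$B^{s-1}_{2,1}\subset L^\infty\cap H^1$, all terms of \eqref{sys} converge
in $\mathcal C([0,T];L^2)$. Hence $W$ solves \eqref{sys} and \eqref{gauss},
with $W(0)=W_0$ and $n_\pm\ge1/2$. The equations, \eqref{prod} and
Proposition \ref{pow} give $\partial_tW\in\tL^\infty(B^{s-1}_{2,1})$.
Applying \eqref{cont} to $W$ and to $\partial_tW$, we obtain
$W\in\tC(B^s_{2,1})\cap\tC^1(B^{s-1}_{2,1})$. As $B^{s-1}_{2,1}$ embeds in
the bounded continuous functions,
$W\in\mathcal C^1([0,\infty)\times\Omega)$.

Uniqueness follows from Lemma \ref{stab}. Its hypotheses hold on each
$[0,T]$ for any solution in the stated class, since the densities are
continuous and positive and, on $\R^N$, tend to $1$ at infinity uniformly on
$[0,T]$.

\step{Step 3. The remaining density bounds.}
The bound \eqref{glob} controls every term of \eqref{est} except
$\|\sigma_+-\sigma_-\|_{2,s}$. By \eqref{bern}, the blocks $q\ge0$
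contribute $\lesssim Z$ to $\|\sigma_\pm\|_{2,s}$. For the lowest block,
Gauss's law gives
\[
\|\Delta_{-1}(\sigma_+-\sigma_-)\|=\|\nabla\cdot\Delta_{-1}E\|
\le\|\Delta_{-1}E\|.
\]
Thus $\|\sigma_+-\sigma_-\|_{2,s}\lesssim Z$, which proves (i). In case
(ii), conservation of mass keeps the mean of $\sigma_\pm$ equal to zero.
Poincar\'e's inequality then gives
$\|\Delta_{-1}\sigma_\pm\|\lesssim\|\nabla\Delta_{-1}\sigma_\pm\|$. Hence
$\|\sigma_\pm\|_{2,s}\lesssim Z$, and \eqref{estper} follows.\qed

\section{Appendix}

We prove the estimates of Section \ref{sec2}; see \cite[Chapter 2]{BCD} for
the general theory. Because the norms are $\ell^1$ sums, it is enough to
check a bilinear estimate on a pair of blocks, and no paraproduct is needed.

\begin{proof}[Proof of Proposition \ref{bil}]
Constants commute with $\Delta_q$, so we may discard the constant part of
$f$. Expand $f=\sum f_i$ and $g=\sum g_k$, and put $\mu=\min(i,k)$,
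$\nu=\max(i,k)$. Both $\Delta_q(f_ig_k)$ and $[f_i,\Delta_q]g_k$ vanish for
$q>\nu+2$. Estimating the factor of lower frequency in $L^\infty$ gives
\begin{equation}\label{pair}
\|f_ig_k\|\lesssim2^{\mu N/2}\|f_i\|\,\|g_k\|.
\end{equation}
Since $m\ge N/2$ and $\mu\ge-1$, we have
$2^{\nu m+\mu N/2}\lesssim2^{im}2^{km}$. Therefore
\[
\sum_q2^{qm}\|\Delta_q(f_ig_k)\|_{L^\theta_T(L^2)}
\lesssim2^{im}\|f_i\|_{L^\infty_T(L^2)}\,2^{km}\|g_k\|_{L^\theta_T(L^2)}.
\]
Summation over $i$ and $k$ proves \eqref{prod}.

On both $\R^N$ and $\T^N$, the operator $\Delta_q$ is convolution over
$\R^N$ with a kernel $h_q$ satisfying $\int|y|\,|h_q(y)|\,dy\lesssim2^{-q}$.
Hence
\[
[f_i,\Delta_q]g_k(x)=\int_0^1\!\!\int_{\R^N}h_q(y)\,
y\cdot\nabla f_i(x-\tau y)\,g_k(x-y)\,dy\,d\tau.
\]
Translations do not change spectra or norms, so \eqref{pair} applies under
the integral and gives
$\|[f_i,\Delta_q]g_k\|\lesssim2^{-q}2^{\mu N/2}\|\nabla f_i\|\,\|g_k\|$.
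Using $\sum_{q\le\nu+2}2^{q(s-1)}\lesssim2^{\nu N/2}$ and the Cauchy-Schwarz
inequality in time, we find
\[
\sum_q2^{qs}\|[f_i,\Delta_q]g_k\|_{L^1_T(L^2)}
\lesssim2^{iN/2}\|\nabla f_i\|_{L^2_T(L^2)}\,
2^{kN/2}\|g_k\|_{L^2_T(L^2)}.
\]
Summation over $i$ and $k$ proves \eqref{comm}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pow}]
By \eqref{emb} and \eqref{prod}, there is $C_*\ge1$ such that
$|\sigma|\le C_*\|\sigma\|_{\infty,s}$ and
$\|\sigma^k\|_{\infty,s}\le C_*^{k-1}\|\sigma\|_{\infty,s}^k$ for all
$k\ge1$. With $\delta_*=1/(2C_*)$, the binomial series gives
\[
\|(1+\sigma)^\alpha-1\|_{\infty,s}\le
\|\sigma\|_{\infty,s}\sum_{k\ge1}\Big|\binom{\alpha}{k}\Big|\,2^{1-k},
\]
and the last sum is finite.
\end{proof}

\end{document}
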